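\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{hypo}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{ddef}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{summ}[equation]{}
\renewcommand{\O}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathrm R}
\newcommand{\sR}{{}^*\mathrm R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bT}{\mathbf T}
\newcommand{\bD}{\mathbf D}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\St}{\mathrm{St}}
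\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}

\begin{document}
\title{Enlarged $q$-Schur algebras and decomposition numbers\\
of finite classical groups at unitary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dipper and Gruber embedded the decomposition matrices of parabolic $q$-Schur
algebras into those of finite groups of Lie type. We extend their theorem to
larger Schur algebras, for all unipotent Harish-Chandra series of the unitary,
symplectic and odd orthogonal groups at unitary primes, without a bound on the
rank. If the cuspidal source is large, we also show that the decomposition map
of the series factors through the $(Q,q)$-Schur algebra, and we determine the
irreducible Brauer characters in the corresponding modular Harish-Chandra series
in terms of that algebra.
\end{abstract}

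\section*{Introduction}

For the finite general linear groups in non-defining characteristic $\ell$,
Dipper and James \cite{DJ} reduced the computation of decomposition numbers to
the same problem for $q$-Schur algebras. Gruber and Hiss \cite{GH} did this for
the other classical groups when $\ell$ is a linear prime. The main theorem of
Dipper and Gruber \cite{DG} applies to the remaining, unitary, primes as well.
It starts from a projective lattice which contains just one character of a given
Harish-Chandra series, and it concludes that the decomposition matrix of a
\emph{parabolic} $q$-Schur algebra is a submatrix of that of the group. In
general this algebra has fewer simple modules than the series has characters. In
type $B$ there is a larger algebra with a square decomposition matrix, the
$(Q,q)$-Schur algebra of \cite{DJM,DS}, but its additional columns are not
covered by the theorem.

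Since then, categorical actions have explained the modular branching rules
\cite{DVV1,DVV2}, unitriangularity has been proved \cite{BDT}, and Eteve
\cite{Et} has shown that a given type has only finitely many unipotent
decomposition matrices. Explicit results at unitary primes concern small ranks
and special families \cite{DM1,DM4,DN1}. The work closest to ours is that of
Dudas and Norton \cite{DN2}. In types $B$, $C$ and $D$ they find the
decomposition numbers within a series for symbols which are small relative to
the order of $q$ modulo $\ell$. This condition bounds the rank of the Hecke
algebra, and the numbers are $0$ or $1$. Norton \cite{No} has conjectured that
the decomposition numbers of rational Cherednik algebras are lower bounds for
those of the principal series. She suggests there that the columns for the group
might be non-negative combinations of the columns for the algebra.

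Our purpose is to enlarge the Schur algebra in the theorem of Dipper and Gruber.
Let $G$ be $GU_n(q)$, or $Sp_{2n}(q)$ or $SO_{2n+1}(q)$ with $q$ odd, and let
$\ell$ be an odd unitary prime. The unipotent Harish-Chandra series are indexed
by integers $t\ge0$. The Hecke algebra of such a series is of type $B_m$, with
parameters $Q=q^{2t+1}$ and $v$. Here $v=q^2$ for the unitary groups and $v=q$
otherwise; put $s=t+1$ and $s=2t+1$ respectively. Let $e$ be the order of $v$
modulo $\ell$, and let $\bD$ be the decomposition matrix of the $(Q,v)$-Schur
algebra. Its rows and columns are labelled by the bipartitions $(\gamma,\delta)$
of $m$. Our main result, Theorem \ref{main}, embeds the decomposition matrix of
an intermediate Schur algebra. For $e\ge2$ and all $m$ it shows that \emph{the
column $(\gamma,\delta)$ of $\bD$ is part of a column of the decomposition
matrix of $G$ whenever}
\[
\gamma\text{ has at most }h=s+\lfloor e/2\rfloor\text{ parts}
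\qquad\text{and}\qquad \gamma_i-\gamma_{i+1}<e\ \text{ for all } i\ge2 .
\]
The parabolic algebra is what our construction gives with $1$ in place of $h$.
In suitable ranks we obtain strictly more columns as soon as $h\ge3$, that is,
unless $t=0$ and $e\le3$. If $m\le h$ and $m<2e$ we obtain all of $\bD$.

Our second result, Theorem \ref{rows}, concerns complete rows. If $m\le s$, then
\emph{every} column of the decomposition matrix of $G$, restricted to the
series, is a non-negative integral combination of columns of $\bD$. This is the
behaviour suggested by Norton, with the $(Q,v)$-Schur algebra in place of the
Cherednik algebra. Moreover, the irreducible Brauer characters in the modular
Harish-Chandra series of the cuspidal source are given by rows of $\bD^{-1}$.
Each symplectic or odd orthogonal group has exactly one unipotent series with
$m\le s$.

These results do not determine the whole decomposition matrix, and we do not
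treat the even orthogonal groups. The square part of the matrix belonging to a
series can differ from $\bD$, even for $m\le s$; see Remark \ref{sharp}.

In section one we isolate the property of the Hom-functor which is needed and
show that it is compatible with adjunction. In section two we deduce a form of
the theorem of Dipper and Gruber in which the lattices need not be irreducible.
Section three introduces the Schur algebras and contains the main step, an
integral centralizer theorem for certain Specht modules. In section four we
realize these Specht modules by projective lattices for a classical group of
much larger rank, and restrict them to $G$. Restriction from larger groups is a
familiar device in explicit computations \cite{DM1}. The centralizer theorem is
what allows us to decompose the restricted lattices.

\section{Preliminaries}

Let $(K,\O,k)$ be an $\ell$-modular system which is large enough for all groups
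and algebras below. The ring $\O$ is complete, with maximal ideal $\wp$. Modules
are finitely generated right modules, and lattices are modules which are free
over $\O$. We write $KU=K\otimes U$ and $\bar U=k\otimes U$, and $\add U$ for
the class of direct summands of finite sums of copies of $U$. The projective
lattice with simple head $D$ is denoted by $P_D$. By Brauer reciprocity, the
column of a decomposition matrix belonging to $D$ lists the multiplicities of
the irreducible modules in $KP_D$.

Let $G$ be a finite group with a split $BN$-pair of characteristic $p\ne\ell$
satisfying the commutator relations, and let $\cL$ be the set of $N$-conjugates
of standard Levi subgroups. For $I\le J$ in $\cL$ we have Harish-Chandra
induction $\R_I^J$ and restriction $\sR_I^J$. These functors are exact,
biadjoint and transitive, preserve projectives, and do not depend on the
parabolic subgroup used to define them \cite{DD,HL3}. They satisfy the Mackey
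formula
\begin{equation}\label{mackey}
\sR^G_I\R_J^GV\cong\bigoplus_x\R^I_{I\cap J^x}\,\sR^{J^x}_{I\cap J^x}V^x,
\end{equation}
where $x$ runs through double coset representatives in $N$.

\begin{notation}
Fix $L\in\cL$ and a cuspidal irreducible character $\chi$ of $L$. For $J\in\cL$
let $\varepsilon_J\in KJ$ be the sum of the central primitive idempotents
belonging to the constituents of the $\R_{L^x}^J\chi^x$, where $x\in N$ and
$L^x\le J$. Let $\cC_J$ be the category of modules for the quotient
$\O J\varepsilon_J$ of $\O J$. For an $\O J$-lattice $P$ put
$\pi(P)=P\varepsilon_J$. By the Mackey formula, Harish-Chandra induction and
restriction preserve the categories $\cC_J$ and commute with $\pi$; compare
\cite[\S1]{DG}. If $\pi(P_D)$ is not zero, it has simple head $D$.
\end{notation}

\begin{hypo}\label{hyp}
There is a projective $\O L$-lattice $P$ such that $X=\pi(P)$ affords $\chi$,
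and $X^x\cong X$ whenever $x\in N$ fixes $(L,\chi)$.
\end{hypo}

We assume this from now on. Let $M_J$ be the direct sum of the lattices
$\R_{L^x}^JX^x$, one for each $(N\cap J)$-class of pairs $(L^x,\chi^x)$ with
$L^x\le J$. Put
\[
\cH_J=\End_{\O J}(M_J),\qquad \Phi=\Hom_{\O J}(M_J,-).
\]
Thus $M_G=\R_L^GX$, and $\cH=\cH_G$ is the Hecke algebra of the series. The
lattice $M_J$ is the image under $\pi$ of a projective lattice, so $\Phi$ is
exact on $\cC_J$. Over $K$ it is an equivalence.

\begin{lemma}\label{indres}
Let $L\le J$, and put $M'=\R_L^JX$ and $\cH'=\End(M')\subseteq\cH$. For
$V\in\cC_G$, the module $\Hom(M',\sR^G_JV)$ is the restriction of $\Phi(V)$ to
$\cH'$. If $U$ is an $\O J$-lattice whose constituents all occur in $KM'$, then
$\Phi(\R_J^GU)\cong\Hom(M',U)\otimes_{\cH'}\cH$.
\end{lemma}

\begin{proof}
The first statement is adjunction. Under adjunction the map
$f\otimes g\mapsto\R_J^G(f)\circ g$ becomes the composition map
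\[
\Hom(M',U)\otimes_{\cH'}\Hom(\sR^G_JM_G,M')\longrightarrow\Hom(\sR^G_JM_G,U).
\]
By \eqref{mackey}, $\sR^G_JM_G$ is a sum of copies of $M'$ and of lattices from
other series of $J$. The latter have no non-zero maps to $M'$ or $U$. Hence the
map is bijective.
\end{proof}

\begin{ddef}
A pair $(U,V)$ of lattices in $\cC_J$ is \emph{saturated} if the injection
$\Hom_{\O J}(U,V)\to\Hom_{\cH_J}(\Phi U,\Phi V)$ is bijective.
\end{ddef}

This property passes to direct sums and summands in either argument, to
conjugates and to outer tensor products.

\begin{lemma}\label{adj}
Let $I\le J$, and let $U\in\cC_I$ and $V\in\cC_J$ be lattices. Then
$(\R_I^JU,V)$ is saturated if and only if $(U,\sR^J_IV)$ is, and $(V,\R_I^JU)$
is saturated if and only if $(\sR^J_IV,U)$ is.
\end{lemma}

\begin{proof}
For lattices $U_1,U_2$, call a homomorphism $f:KU_1\to KU_2$
\emph{$\Phi$-integral} if $f\circ\Phi(U_1)\subseteq\Phi(U_2)$. These maps are
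closed under composition. As $\Phi$ is an equivalence over $K$, the pair
$(U_1,U_2)$ is saturated if and only if each of them sends $U_1$ into $U_2$. By
exactness, $f$ is $\Phi$-integral if and only if $\Phi$ annihilates
$(fU_1+U_2)/U_2$.

We have $\R_I^JM_I\in\add M_J$ and $\sR_I^JM_J\in\add M_I$. By adjunction, both
functors therefore preserve the modules annihilated by $\Phi$. Being exact, they
preserve $\Phi$-integral maps. The adjunction bijections over $K$ and their
inverses are given by applying one of the functors and composing with a unit or
counit, which is defined over $\O$. So they preserve the $\Phi$-integral maps as
well as the maps defined over $\O$.
\end{proof}

\section{Restriction systems}

The following notion replaces the projective restriction systems of \cite{DG}.
It asks for neither irreducibility nor multiplicity one.

\begin{ddef}
A \emph{restriction system} consists of a class $\cU_J$ of lattices for each
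$J\in\cL$, closed under finite direct sums and summands, such that:
\begin{enumerate}
\item[(i)] each member of $\cU_J$ is isomorphic to $\pi(P)$ for a projective
$\O J$-lattice $P$;
\item[(ii)] $\sR^J_I\cU_J\subseteq\cU_I$ for $I\le J$, and $\cU_J^x=\cU_{J^x}$
for $x\in N$;
\item[(iii)] any two members of $\cU_J$ form a saturated pair.
\end{enumerate}
\end{ddef}

\begin{thm}\label{general}
Let $(\cU_J)$ be a restriction system, and let $\bX$ be a finite direct sum of
lattices $\R_J^GU$ with $J\in\cL$ and $U\in\cU_J$. Then $\Phi$ induces an
isomorphism
\[
\End_{\O G}(\bX)\cong\cS:=\End_{\cH}(\Phi\bX).
\]
The map $D\mapsto\Phi\pi(P_D)$ is a bijection, on isomorphism classes, from the
simple quotients of $\bX$ to the indecomposable summands of $\Phi\bX$. The
decomposition matrix of $\cS$ is a submatrix of that of $G$.
\end{thm}

\begin{proof}
Let $U\in\cU_I$ and $V\in\cU_J$. By Lemma \ref{adj} and \eqref{mackey}, the pair
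$(\R_I^GU,\R_J^GV)$ is saturated if all pairs
$(\sR^I_{I\cap J^x}U,\ \sR^{J^x}_{I\cap J^x}V^x)$ are. These lie in
$\cU_{I\cap J^x}$. This gives the isomorphism.

By (i), $\bX$ is a direct sum of lattices $\pi(P_D)$, and the $D$ which occur
are its simple quotients. These lattices are indecomposable and determine $D$.
Since $\Phi$ is fully faithful on $\add\bX$, we obtain the bijection.

By Fitting's lemma, the columns for $\cS$ correspond to the indecomposable
summands $Y$ of $\Phi\bX$, and they list the multiplicities of the irreducible
$K\cH$-modules in $KY$. For $Y=\Phi\pi(P_D)$ these are the multiplicities of the
corresponding characters of $G$ in $KP_D$.
\end{proof}

\begin{rem}
Suppose that a projective restriction system in the sense of \cite{DG} is given,
with irreducible lattice $X_G$. By \cite[Theorem 2.8]{DG}, each $\sR^G_JX_G$ is
a direct sum of irreducible lattices with distinct characters, and $X$ is the
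$\chi$-component of $\sR^G_LX_G$. Hence Hypothesis \ref{hyp} holds. Moreover
$\End(\sR^G_JX_G)$ is a maximal order, so the classes $\add\sR^G_JX_G$ form a
restriction system. By Lemma \ref{indres}, Theorem \ref{general} thus contains
the main result of \cite{DG} in the case $G=\tilde G$, without the assumption
that $\cH$ is integrally quasi Frobenius.
\end{rem}

We shall need the following known case, which goes back to \cite{DJ}. Let $G$ be
a product of general linear groups, $L$ its diagonal torus and $\chi=1$. Let
$\Gamma_J$ be the Gelfand--Graev lattice of $J$. Then $\St_J=\pi(\Gamma_J)$
affords the Steinberg character.

\begin{cor}\label{gl}
In this situation let $P,P'$ be projective $\O G$-lattices. Then
$\pi(P)\in\add\bigoplus_J\R_J^G\St_J$, and $(\pi(P),\pi(P'))$ is saturated.
\end{cor}

\begin{proof}
The lattice $\bigoplus_J\R_J^G\Gamma_J$ is a progenerator; see \cite[\S2]{DM2}.
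Since $\sR^J_I\Gamma_J\cong\Gamma_I$ and $K\St_J$ is irreducible, the classes
$\add\St_J$ form a restriction system.
\end{proof}

\section{Hecke and Schur algebras}

\begin{summ}\label{typeA}
Let $Q,v\in\O^\times$, and let $e$ be the order of $\bar v$ in $k^\times$, which
we assume to be finite. Let $\cH_m$ be the Hecke algebra of type $B_m$ over $\O$,
with generators $T_0,\dots,T_{m-1}$ and quadratic relations $(T_0-Q)(T_0+1)=0$
and $(T_i-v)(T_i+1)=0$ for $i>0$. We assume that all $K\cH_m$ are semisimple.
The $T_i$ with $i>0$ generate the Hecke algebra $\cA_m$ of the symmetric group,
with Young subalgebras $\cA_\gamma$. The index representation $\ind$ is given by
$T_0\mapsto Q$ and $T_i\mapsto v$.

We use the following facts on $\cA_m$; see \cite{DJ,Ma}. The Specht modules
$S^\lambda$ are labelled so that $S^{(m)}=\ind$. Let $M^\gamma$ be induced from
the index representation of $\cA_\gamma$. The indecomposable summands of these
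modules are the Young modules, $Y^\gamma$ being the summand of $M^\gamma$ in
which $KS^\gamma$ occurs. It occurs once, and the other constituents
$KS^\lambda$ satisfy $\lambda\rhd\gamma$. Restrictions of Young modules are sums
of Young modules.

If $e\ge2$, then $Y^\gamma$ is projective if and only if
$\gamma_i-\gamma_{i+1}<e$ for all $i\ge1$. Two partitions of $m$ then lie in the
same block if and only if they have the same $e$-core, or equivalently the same
multiset of residues; the residue of the node $(i,j)$ is $j-i$ modulo $e$. If
$\lambda$ dominates all partitions in its block, $\bar S^\lambda$ is absolutely
simple.
\end{summ}

\begin{summ}\label{djm}
For $u\in\{Q,-1\}$ there is an epimorphism $\cH_a\to\cA_a$ with $T_0\mapsto u$
and $T_i\mapsto T_i$. Write $Y_u$ for the inflation of an $\cA_a$-lattice $Y$.
For a partition $\delta$ of $m-a$ put
\[
I_u(Y,\delta)=(Y_u\boxtimes\ind)\otimes_{\cH_a\otimes\cA_\delta}\cH_m .
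\]
The modules $M^{(\gamma,\delta)}=I_Q(M^\gamma,\delta)$ are the permutation
modules of \cite{DJM}. Up to Morita equivalence, the endomorphism ring of their
sum is the $(Q,v)$-Schur algebra, which is quasi-hereditary. Their
indecomposable summands $Y^\bmu$ are labelled by the bipartitions of $m$, where
$Y^\bmu$ is the summand of $M^\bmu$ in which the irreducible module $KS^\bmu$
occurs. The decomposition matrix
\[
\bD=\big([KY^\bmu:KS^\bla]\big)_{\bla,\bmu}
\]
is unitriangular. The module $I_Q(Y^\gamma,\delta)$ is a summand of
$M^{(\gamma,\delta)}$ in which $KS^{(\gamma,\delta)}$ occurs. So it has
$Y^{(\gamma,\delta)}$ as a summand.
\end{summ}

For the rest of this section let $e\ge2$, and let $h$ be a positive integer.

\begin{ddef}
A partition $\gamma$ is \emph{$h$-admissible} if it has at most $h$ parts and
$\gamma_i-\gamma_{i+1}<e$ for all $i\ge2$. We put
\[
\bT_u(h,m)=\bigoplus_{(\gamma,\delta)}I_u(Y^\gamma,\delta),\qquad
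\cS_u(h,m)=\End_{\cH_m}(\bT_u(h,m)),
\]
where the sum is over the bipartitions of $m$ with $\gamma$ $h$-admissible.
\end{ddef}

The $1$-admissible partitions are those with at most one part. Hence, up to
multiplicities, $\bT_Q(1,m)$ is the parabolic tensor space of \cite{DG}. Its
endomorphism ring is an idempotent truncation of $\cS_Q(h,m)$.

We obtain all admissible Young modules from a single family, by an analogue of
translation from the Steinberg weight of $GL_h$. Consider the $e$-core
$\kappa=(h(e-1),\dots,2(e-1),e-1)$. For $w\ge0$ let $\kappa(w)$ arise from
$\kappa$ by adding $ew$ nodes to the first row. Every partition with $e$-core
$\kappa$ contains $\kappa$, so $\kappa(w)$ dominates its block. Therefore
$Y^{\kappa(w)}$ is a lattice in $KS^{\kappa(w)}$ with absolutely simple
reduction, and it is the only lattice in that module up to isomorphism.

\begin{lemma}\label{ladder}
If $\gamma$ is $h$-admissible, then $Y^\gamma$ is a summand of the restriction
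of $Y^{\kappa(w)}$ for all large $w$.
\end{lemma}

\begin{proof}
Let $j\le h$ be minimal with $\gamma_j-\gamma_{j+1}\not\equiv-1\pmod e$. If
there is no such index, then $\gamma$ is one of the $\kappa(w)$, and we put
$j=1$. Adding a node to row $j$ gives an $h$-admissible partition $\gamma^+$.
The rows below the first are bounded by those of $\kappa$. So iteration of
$\gamma\mapsto\gamma^+$ eventually changes only the first row, and it then
passes through all later $\kappa(w)$. It suffices to show that $Y^\gamma$ is a
summand of the restriction of $Y^{\gamma^+}$.

By the branching rule, $KS^\gamma$ occurs in some summand $Y^\mu$ of this
restriction. Then $\mu\unlhd\gamma$, and the two have the same residues. Also
$\mu$ is obtained by removing a node from some $\lambda\unrhd\gamma^+$. Hence
$\sum_{i\le b}(\gamma_i-\mu_i)$ is $0$ or $1$ for all $b$, and it is $0$ for
$b\ge j$. Thus $\mu$ arises from $\gamma$ by removing some nodes $(i,\gamma_i)$
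and adding some nodes $(i,\gamma_i+1)$, all with $i\le j$. By the choice of $j$,
the added nodes have a common residue $z$, and the removed nodes have residue
$z-1\ne z$. So $\mu=\gamma$.
\end{proof}

The Murphy elements of $\cA_c$ are $\xi_1=1$ and $\xi_{i+1}=v^{-1}T_i\xi_iT_i$.
They commute with each other, $\xi_{a+1}$ centralizes $\cA_a$, and
\begin{equation}\label{murphy}
\xi_{a+1}=1+(v-1)\sum_{i=1}^av^{i-a-1}\,T_i\cdots T_{a-1}T_aT_{a-1}\cdots T_i .
\end{equation}
Over $K$, the next result is an instance of the Hecke algebra version of
Olshanski's centralizer theorem. We need it over $\O$. The traces in the first
step of the proof are those familiar from Heisenberg categories \cite{LS}.

\begin{thm}\label{centralizer}
Let $S=Y^{\kappa(w)}$ and $0\le a\le c=|\kappa(w)|$. The algebra $E_a$ of
$\O$-linear operators on $S$ which commute with $\cA_a$ is generated by the
$T_i$ with $a<i<c$ and the $\xi_i$ with $a<i\le c$.
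\end{thm}

\begin{proof}
We write operators on the right. Let $C_a\subseteq E_a$ be the subalgebra with
these generators. Since $\bar S$ is absolutely simple, $\cA_c$ maps onto
$\End_\O(S)$. This settles $a=0$ and $a=c$. Let $0<a<c$, and assume by induction
that $C_{a-1}=E_{a-1}$. The relative trace
\[
\tau(f)=\sum_{i=1}^av^{i-a}\,T_i\cdots T_{a-1}\,f\,T_{a-1}\cdots T_i
\]
is a map of $E_a$-bimodules $E_{a-1}\to E_a$. By Higman's criterion for Hecke
algebras \cite{Jo}, the ideal $\mathfrak I=\tau(E_{a-1})$ contains the
projection onto any $\cA_a$-summand of $S$ which is projective relative to
$\cA_{a-1}$.

\emph{Step 1: $\mathfrak I\subseteq C_a$.} The algebra $C_{a-1}$ is spanned by
products of monomials in $\xi_a,\dots,\xi_c$ with elements $T_y$, where $y$
permutes $\{a,\dots,c\}$. Each such $T_y$ lies in $C_a$ or in $C_aT_aC_a$.
Moreover $\xi_a$ centralizes $C_a$, and $\xi_a^rT_a-T_a\xi_{a+1}^r$ is a
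polynomial in $\xi_a$ and $\xi_{a+1}$. Hence
\[
C_{a-1}=\sum_{r\ge0}\xi_a^rC_a+C_aT_aC_a .
\]
As $v-1$ is a unit, \eqref{murphy} gives
\begin{equation}\label{curl}
\tau(T_a)=v(v-1)^{-1}(\xi_{a+1}-1)\in C_a .
\end{equation}
The operator $\tau(\xi_a^r)$ comes from the centre of $\cA_a$. By Francis and
Graham \cite{FG}, this centre consists of the symmetric polynomials over $\O$ in
$\xi_1,\dots,\xi_a$. For an indeterminate $z$ we have on $S$
\begin{equation}\label{content}
\prod_{i\le a}(z-\xi_i)\prod_{i>a}(z-\xi_i)=\prod_{(i,j)\in\kappa(w)}(z-v^{j-i}).
\end{equation}
Division by the second factor, which is monic, shows that the coefficients of
the first lie in $C_a$. So $\tau(\xi_a^r)\in C_a$, and Step 1 follows.

\emph{Step 2: the quotient $\bar E=E_a/(\mathfrak I+\wp E_a)$.} Write
$\kappa(w)=(b,\mu)$, where $b$ is the first part. The module induced from
$\ind\boxtimes Y^\mu$ is a summand of $M^{\kappa(w)}$ in which $KS$ occurs, so
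it has $S$ as a summand. As $Y^\mu$ is projective, $S$ is a summand of
$M^{(b,1^{c-b})}$. By the Mackey formula, this module restricts to a sum of
$\cA_a$-modules $M^{(a-j,1^j)}$, and for $j>0$ these are induced from
$\cA_{a-1}$. Hence $S=S'\oplus S''$ over $\cA_a$, where $S'$ is projective
relative to $\cA_{a-1}$ and $S''$ is a sum of index representations.

Let $\epsilon$ be the projection onto $S''$. Then $1-\epsilon\in\mathfrak I$ and
$\tau(\epsilon)=(1+v+\dots+v^{a-1})\epsilon$. By Step 1 and Nakayama's lemma it
remains to show that $C_a$ maps onto $\bar E$. So assume $\bar E\ne0$. Then $e$
divides $a$. The algebra $\bar E$ is a quotient of the full matrix algebra
$\epsilon E_a\epsilon$, so it is the algebra of all $k$-linear operators on a
simple $E_a$-module $Z$. This is the only simple $E_a$-module not annihilated by
$\epsilon$. Now
\[
F=\{x\in S\mid xT_i=vx\text{ for }0<i<a\}
\]
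is an $E_a$-lattice containing $S''$. Therefore $Z$ is a composition factor of
$\bar F$, and so of $\bar S$.

\emph{Step 3: $Z$ is absolutely simple for $C_a$.} Let $\cA'\cong\cA_{c-a}$ be
generated by $T_{a+1},\dots,T_{c-1}$. By \eqref{curl}, $\xi_{a+1}$ acts on $Z$
as $1$. So $\xi_{a+1},\dots,\xi_c$ act on $Z$ as the Murphy elements of $\cA'$.
On $F$ we have $\xi_i=v^{i-1}$ for $i\le a$. By \eqref{content},
$\prod_{i>a}(z-\xi_i)$ therefore acts on $Z$ as a scalar polynomial. Its roots
correspond to the residues of $\kappa(w)$ with $a/e$ copies of each residue
removed.

Any $\cA'$-composition factor of $Z$ occurs in $\bar S^\nu$ for some constituent
$KS^\nu$ of the restriction of $KS$ to $\cA'$, and then $\nu\subseteq\kappa(w)$.
We have just determined the residues of $\nu$: after adding $a$ nodes to its
first row they are those of $\kappa(w)$. So $\nu$ has $e$-core $\kappa$. From
$\kappa\subseteq\nu\subseteq\kappa(w)$ we get $\nu=\kappa(w-a/e)$. This
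constituent occurs once, by the branching rule, and its reduction is absolutely
simple. Hence $Z\cong\bar S^\nu$, and $\cA'$ maps onto $\bar E$.
\end{proof}

We next check that the new algebras have additional simple modules.

\begin{lemma}\label{strict}
Suppose that $h\ge3$ and $\bar Q=-\bar v^h$. Let $e\le m<2e$ with
$m\equiv1-h\pmod e$, and let $Y$ be the projective cover of the index
representation of $\cA_m$. Then $Y_Q$ is a summand of $\bT_Q(h,m)$ but not of
$\bT_Q(1,m)$.
\end{lemma}

\begin{proof}
The block of $(m)$ has weight one. So $Y=Y^\gamma$ has the constituents $(m)$
and $\gamma$, where $\gamma=(e-1,m-e+1)$ if $m\le2e-2$ and $\gamma=(e-1,e-1,1)$
otherwise. This partition is $3$-admissible.

Suppose that $Y_Q$ is a summand of $\bT_Q(1,m)$. As its rank exceeds one, it is
projective relative to $\cH_a\otimes\cA_{m-a}$ for some $a<m$. Its restriction
to this subalgebra lies in $\add((\cA_a)_Q\boxtimes\cA_{m-a})$, and this module
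is induced from $\cH_a$. So $Y_Q$ is projective relative to $\cH_{m-1}$. The
epimorphism $Y_Q\to\ind$ then factors through the canonical map $\phi:V\to\ind$,
where $V=\ind\otimes_{\cH_{m-1}}\cH_m$.

Let $x=1\otimes1$ and $\xi=v^{1-m}T_{m-1}\cdots T_1T_0T_1\cdots T_{m-1}$. The
elements $xT_{m-1}\cdots T_i$ and $x(1+\xi)T_{m-1}\cdots T_i$, for
$1\le i\le m$, form a basis of $V$. The constituents of $KV$ are
$((m),\emptyset)$, $((m-1,1),\emptyset)$ and $((m-1),(1))$, and $\xi$ acts by
$-1$ on the third component of $x$. The first two constituents have total
dimension $m$, so the last $m$ basis elements span the intersection of $V$ with
their sum. This intersection contains the image of $Y_Q$. But $\phi$ maps it
into $(1+Qv^{m-1})\O\subseteq\wp$, a contradiction.
\end{proof}

\section{Finite classical groups}

\begin{summ}
Fix $t\ge0$ and one of the following families $(G_m)_{m\ge0}$.
\[
\begin{array}{l|c|c|c}
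G_m&n&v&s\\\hline
GU_n(q)&t(t+1)/2+2m&q^2&t+1\\
Sp_{2n}(q)\text{ or }SO_{2n+1}(q),\ q\text{ odd}&t(t+1)+m&q&2t+1
\end{array}
\]
Let $\ell\nmid q$ be an odd unitary prime. This means that the order of $-q$
modulo $\ell$ is odd in the first line, and that the order of $q$ is even in the
second. The order $e$ of $v$ modulo $\ell$ is then odd, respectively even. Put
\[
Q=q^{2t+1},\qquad h_Q=s+\lfloor e/2\rfloor,\qquad h_{-1}=e-h_Q .
\]
In both cases $\bar Q=-\bar v^{h_Q}$.

The group $G_0$ has a unique cuspidal unipotent character $\chi_0$. Its
reduction modulo $\ell$ is irreducible \cite[Theorem 1]{DM2}, so it is afforded
by a unique lattice $X_0$ up to isomorphism. In $G=G_m$ we take
$L=G_0\times GL_1(v)^m$ and $\chi=\chi_0\boxtimes1$. Hypothesis \ref{hyp} holds
with $X=X_0\boxtimes\O$. The standard Levi subgroups $J$ with
$\varepsilon_J\ne0$ are the groups $G_a\times GL_\delta(v)$, where $\delta$ is a
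composition of $m-a$, and for these $M_J=\R_L^JX$.
\end{summ}

\begin{summ}\label{hecke}
By \cite{Lu1,HL1}, the algebra $\cH$ is $\cH_m$, and
$\cH_{G_a\times GL_\delta(v)}$ is the parabolic subalgebra
$\cH_a\otimes\cA_\delta$; for the integral form see \cite{GHM,DVV1,DVV2}. Denote
its standard basis by $\tilde T_y$. Let $\eta_J$ be the averaging idempotent of
the unipotent radical of the standard parabolic subgroup with Levi complement
$J$. Then $\sR^G_JU=U\eta_J$ and $\Phi(U)=\Hom_{\O L}(X,U\eta_L)$. Let $y$ be an
involution in the Weyl group of type $B_m$, and let $\dot y\in N$ be a
representative which centralizes $G_0$. Up to a unit, $\tilde T_y$ acts on
$\Phi(U)$ through the endomorphism $x\mapsto x\dot y\eta_L$ of $U\eta_L$.

We identify $\cH$ with the algebra of section three by means of the generators
\[
T_0=-Q\tilde T_0^{-1},\qquad T_i=-v\tilde T_i^{-1}\quad(i>0).
\]
Thus Steinberg characters correspond to index representations. Let $\rho_\bla$
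be the character of $G$ corresponding to $KS^\bla$. By \cite{HL2}, it is the
Alvis--Curtis dual of the character usually labelled by $\bla$.
\end{summ}

\begin{summ}\label{symbols}
The $\beta$-set of $\gamma$ with $b$ elements is $\{\gamma_i+b-i\mid 1\le i\le b\}$.
For $\bla=(\gamma,\delta)$ let $\Lambda(\bla)=(\Lambda_1,\Lambda_2)$ consist of
the $\beta$-sets of $\gamma$ and $\delta$ with $s+r$ and $r$ elements, for some
large enough $r$. The \emph{entries} of this symbol are the elements of
$2\Lambda_1\cup(2\Lambda_2+1)$ in the unitary case, and those of the multiset
$\Lambda_1\cup\Lambda_2$ otherwise. In the unitary case the entries form a
$\beta$-set of the partition labelling the dual of $\rho_\bla$
\cite[Appendix]{FS3}. Otherwise $\Lambda(\bla)$ is Lusztig's symbol of this dual.

The \emph{residues} of the symbol form the multiset
$\Lambda_1\cup(\Lambda_2+\lceil e/2\rceil)$, taken modulo $e$. Two symbols are
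always compared with the same $r$. We write $\Lambda\unlhd\Lambda'$ if, for each
$j$, the sum of the $j$ smallest entries of $\Lambda'$ is at most the
corresponding sum for $\Lambda$. One can lower $r$ by $j$ exactly when the sum
of the $2j$ smallest entries is as small as possible. So if
$\Lambda\unlhd\Lambda'$ and $\Lambda$ can be written with a given $r$, then so
can $\Lambda'$.
\end{summ}

\begin{summ}\label{facts}
The wave front set of $\rho_\bla$ is the unipotent support of its dual. We use
three known results.

(a) \emph{For each $\bla$ there is an indecomposable projective $\O G$-lattice
which contains $\rho_\bla$ once, and which contains $\rho_\bmu$ only if
$\Lambda(\bla)\unlhd\Lambda(\bmu)$.} This is unitriangularity with respect to
the closure order on unipotent classes, due to Geck \cite{Ge1} for unitary
groups and to Brunat, Dudas and Taylor \cite[Theorem A]{BDT} in general. For the
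translation into symbols see \cite{Ge2,GI}.

(b) \emph{If $\rho_\bla$ and $\rho_\bmu$ lie in the same $\ell$-block, their
symbols have the same residues.} Indeed, duality permutes the blocks. By Fong
and Srinivasan \cite{FS1,FS2}, the two partitions have the same $e$-core, or the
two symbols have the same $e/2$-cocore. Removing a hook or cohook does not
change the residues. In the second case the same number of cohooks is removed
from both symbols, and each removal changes the odd number
$|\Lambda_1|-|\Lambda_2|$ by $2$ modulo $4$. So the cocores agree as ordered
pairs.

(c) \emph{Let $D$ be a cuspidal simple $kG$-module. Then there is a unipotent
element $g\in G$ which lies in the closure of the wave front set of every
$\rho_\bla$ occurring in $P_D$, and whose Jordan blocks have distinct sizes for
$GU$, even sizes occurring at most twice for $Sp$, and odd sizes occurring at
most twice for $SO$.} By \cite[\S2]{DM2}, $P_D$ is a summand of the generalized
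Gelfand--Graev lattice of an element $g$ in a class which is cuspidal for the
adjoint group. These classes are described in \cite[\S3]{GM}. The closure
statement is the theorem on wave front sets \cite{Lu2,AA,Ta}.
\end{summ}

In the next two lemmas we assume that $e\ge2$, and we fix $u\in\{Q,-1\}$ with
$h=h_u\ge1$. We form $\kappa(w)$ with this $h$ and put $c=|\kappa(w)|$.

\begin{lemma}\label{source}
There is a projective $\O G_c$-lattice $P$ with $\Phi\pi(P)\cong Y^{\kappa(w)}_u$.
\end{lemma}

\begin{proof}
Put $r_0=\lfloor e/2\rfloor$ and $r_1=\lceil e/2\rceil$. The $\beta$-set of
$\kappa(w)$ with $h$ elements is
\[
B=\{e-1,\ 2e-1,\ \dots,\ (h-1)e-1,\ (h+w)e-1\}.
\]
Let $\bla=(\kappa(w),\emptyset)$ if $u=Q$, and $\bla=(\emptyset,\kappa(w))$ if
$u=-1$. Its symbol is
\[
\Lambda=(B,\{0,\dots,r_0-1\})\quad\text{or}\quad\Lambda=(\{0,\dots,r_1-1\},B),
\]
respectively. Call the row in the position of $B$ the main row. Take $P$ as in
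\ref{facts}(a), and let $\Lambda'$ be the symbol of a constituent of $\pi(P)$.
Then $\Lambda\unlhd\Lambda'$, so $\Lambda'$ can be written with rows of the same
sizes. By \ref{facts}(b) it has the same residues as $\Lambda$.

If $u=Q$, all residues lie in $\{r_1,\dots,e-1\}$, so all elements of the main
row of $\Lambda'$ are at least $r_1$. If $u=-1$, all residues lie in
$\{0,\dots,r_1-1\}$, so all elements of the main row of $\Lambda'$ are at least
$r_0$. The same bounds hold for $\Lambda$. We have $r_1=r_0+1$ in the unitary
case and $r_1=r_0$ otherwise. In each case it follows that the entries coming
from the two main rows exceed all entries coming from the other row of
$\Lambda$.

That other row is an initial segment, with $j$ elements say. If the
corresponding row of $\Lambda'$ were different, the sum of the $j$ smallest
entries would be larger for $\Lambda'$ than for $\Lambda$. So these rows agree.
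The main row of $\Lambda'$ now consists of $h$ numbers congruent to $-1$ modulo
$e$, with the same sum as $B$. The sum of the smallest $h-1$ of them is at most
that for $B$, which is the least possible. Hence $\Lambda'=\Lambda$.

Thus $\pi(P)$ affords $\rho_\bla$, and $\Phi\pi(P)$ is inflated from a lattice
in $KS^{\kappa(w)}$. This lattice is isomorphic to $Y^{\kappa(w)}$.
\end{proof}

Let $U=\pi(P)$. For $a\le c$ let $U_a$ be the Harish-Chandra restriction of $U$
to $G_a\times GL_1(v)^{c-a}$. The second factor acts trivially, and we regard
$U_a$ as an $\O G_a$-lattice. It is the image under $\pi$ of a projective
lattice. By Lemma \ref{indres}, $\Phi(U_a)$ is the restriction of
$Y_u^{\kappa(w)}$ to $\cH_a$.

\begin{lemma}\label{sat}
The pair $(U_a,U_a)$ is saturated.
\end{lemma}

\begin{proof}
We may assume $a<c$. The endomorphisms of $\Phi(U_a)$ are the operators in the
algebra $E_a$ of Theorem \ref{centralizer}. Those which come from endomorphisms
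of $U_a$ form a subalgebra $E'$.

Let $s_0,\dots,s_{c-1}$ be the simple reflections of type $B_c$. Let $y$ be one
of $s_{a+1},\dots,s_{c-1}$, or the sign change $s_a\cdots s_1s_0s_1\cdots s_a$.
Then $y$ has a representative $\dot y$ which acts as $\pm1$ on the natural
module of $G_a$, and so centralizes $G_a$. (The sign is needed in the orthogonal
case, to obtain determinant one.) With $J=G_a\times GL_1(v)^{c-a}$, the map
$x\mapsto x\dot y\eta_J$ is therefore an $\O G_a$-endomorphism of $U_a=U\eta_J$.
We have $\eta_L=\eta'\eta_J$ for an idempotent $\eta'\in\O G_a$, which commutes
with $\dot y$ and $\eta_J$. So $x\dot y\eta_J=x\dot y\eta_L$ for $x\in U\eta_L$.
By \ref{hecke}, $E'$ contains the operator $\tilde T_y$, and by the
Cayley--Hamilton theorem it contains its inverse.

Hence $E'$ contains $T_{a+1},\dots,T_{c-1}$ and $T_a\cdots T_1T_0T_1\cdots T_a$.
The last element acts as $uv^a\xi_{a+1}$. These operators generate the $\xi_i$
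with $i>a$, so $E'=E_a$ by Theorem \ref{centralizer}.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $e\ge2$ and $m\ge0$. Let $u=Q$, or let $u=-1$ and $h_{-1}\ge1$.
\begin{enumerate}
\item[(i)] There is a projective $\O G_m$-lattice whose image $\bX$ under $\pi$
satisfies
\[
\Phi(\bX)\cong\bT_u(h_u,m)\qquad\text{and}\qquad\End_{\O G_m}(\bX)\cong\cS_u(h_u,m).
\]
The decomposition matrix of $\cS_u(h_u,m)$ is a submatrix of the $\ell$-modular
decomposition matrix of $G_m$.
\item[(ii)] For the bipartitions $\bmu=(\gamma,\delta)$ of $m$ with $\gamma$
$h_Q$-admissible there are pairwise non-isomorphic simple $kG_m$-modules
$D_\bmu$ such that
\[
[\bar\rho_\bla:D_\bmu]=\bD_{\bla\bmu}\qquad\text{for all }\bla .
\]
\item[(iii)] If $m\le h_Q$ and $m<2e$, the whole decomposition matrix $\bD$ of
the $(Q,v)$-Schur algebra is a submatrix of that of $G_m$.
\end{enumerate}
\end{thm}

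\begin{proof}
Choose $w$ so large that $c\ge m$ and Lemma \ref{ladder} applies to all
$h_u$-admissible partitions of size at most $m$. For $J=G_a\times GL_\delta(v)$
let $\cU_J$ consist of the summands of the lattices $U_a\boxtimes\pi(P')$, where
$P'$ is a projective $\O GL_\delta(v)$-lattice. For the other standard Levi
subgroups let $\cU_J=\{0\}$. An element of $N$ carrying one of the groups
$G_a\times GL_\delta(v)$ to another acts on $G_a$ by an inner automorphism, and
it respects the lattices $\pi(P')$. So we may extend the definition to $\cL$ by
conjugation.

We claim that this is a restriction system. Saturation follows from Lemma
\ref{sat} and Corollary \ref{gl}. For closure under restriction it suffices, by
transitivity, to consider the restriction of $U_a$ to $G_b\times GL_{a-b}(v)$.
This is the image under $\pi$ of a projective lattice. So it is a direct sum of
non-zero lattices $U'\boxtimes\pi(P')$. On further restriction to the diagonal
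torus, $\pi(P')$ becomes a non-zero sum of trivial lattices. Hence $U'$ is a
summand of $U_b$, which proves the claim.

Let $\gamma$ be an $h_u$-admissible partition of $a\le m$. By Lemma
\ref{ladder}, $Y_u^\gamma$ is a summand of $\Phi(U_a)$. By Lemma \ref{sat} it is
$\Phi(U^\gamma)$ for a summand $U^\gamma$ of $U_a$. Put
\[
\bX=\bigoplus_{(\gamma,\delta)}
\R^{G_m}_{G_{|\gamma|}\times GL_\delta(v)}\big(U^\gamma\boxtimes\St_{GL_\delta(v)}\big).
\]
Lemma \ref{indres} gives $\Phi(\bX)\cong\bT_u(h_u,m)$, and Theorem \ref{general}
gives (i). By \ref{djm}, the $Y^\bmu$ in (ii) are summands of $\bT_Q(h_Q,m)$. So
they have the form $\Phi\pi(P_{D_\bmu})$, which proves (ii). A partition with
$\gamma_i-\gamma_{i+1}\ge e$ for some $i\ge2$ has size at least $2e$. Under the
assumptions of (iii), every $\gamma$ is therefore $h_Q$-admissible.
\end{proof}

\begin{rem}
If $h_Q\ge3$, Lemma \ref{strict} exhibits a simple quotient of $\bX$ which the
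parabolic tensor space does not account for. For example, let $G=Sp_{12}(q)$ and
$t=0$, and let $\ell$ divide $q^2+1$. Then $e=4$, $h_Q=3$ and $m=6$. We obtain
an indecomposable projective lattice whose principal series part is the sum of
$\rho_{((3,3),\emptyset)}$ and the Steinberg character. The symbol of the latter
is not small in the sense of \cite{DN2}.
\end{rem}

We finally consider all projective lattices at once, and we allow $e=1$ again.
The use of cuspidal unipotent classes in the next lemma follows Dudas and Malle
\cite{DM3}.

\begin{lemma}\label{cusp}
Let $m\le s$, and let $D$ be a cuspidal simple $kG_m$-module. Then
$\Phi\pi(P_D)\in\add\bigoplus_\gamma M^{(\gamma,\emptyset)}$.
\end{lemma}

\begin{proof}
Take $g$ as in \ref{facts}(c), and suppose that it has more than $s$ Jordan
blocks. In the unitary case $n\ge1+2+\dots+(t+2)$, so $2m\ge2t+3$. In the
symplectic case there are at least $2t+2$ blocks, and
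$2n\ge2(2+4+\dots+(2t+2))$. In the orthogonal case the number of blocks is odd,
hence at least $2t+3$, and $2n+1\ge2(1+3+\dots+(2t+1))+2t+3$. In these two cases
we get $n\ge(t+1)(t+2)$, so $m\ge2t+2$. Each case contradicts $m\le s$.

So $g$ has at most $s$ Jordan blocks. By the closure relation, the same holds
for the wave front set of any $\rho_{(\gamma,\delta)}$ in $P_D$. Write its
Jordan type as $0\le b_1\le\dots\le b_s$. The entries of $\Lambda(\gamma,\delta)$
can then be taken to be the $s$ numbers $b_i+i-1$ in the unitary case, and the
$s$ numbers $\lfloor(b_i+i-1)/2\rfloor$ otherwise; see \cite[Chapter 13]{Ca}.
Thus the symbol can be written with $r=0$, and $\delta=\emptyset$.

It follows that $T_0$ acts on $\Phi\pi(P_D)$ as $Q$. So this lattice is the
inflation of its restriction to $\cA_m$. That restriction is
$\Phi\pi(\sR^G_JP_D)$ with $J=G_0\times GL_m(v)$. As $\bar\chi_0$ is
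irreducible, $\pi(\sR^G_JP_D)\cong X_0\boxtimes\pi(P')$ for a projective lattice
$P'$. By Corollary \ref{gl} and Lemma \ref{indres}, $\Phi\pi(P')$ lies in
$\add\bigoplus_\gamma M^\gamma$.
\end{proof}

\begin{thm}\label{rows}
Let $m\le s$.
\begin{enumerate}
\item[(i)] For every simple $kG_m$-module $D$ there are integers $a_{\bmu D}\ge0$
with $\Phi\pi(P_D)\cong\bigoplus_\bmu(Y^\bmu)^{a_{\bmu D}}$. Thus the rows of
the decomposition matrix of $G_m$ which belong to the series form the matrix
$\bD\cdot(a_{\bmu D})$, and each
\[
\varphi_\bmu=\sum_\bla(\bD^{-1})_{\bmu\bla}\,\bar\rho_\bla
\]
is the Brauer character of a $kG_m$-module.
\item[(ii)] If $Y^\bmu$ is a summand of some $M^{(\emptyset,\delta)}$, then
$\varphi_\bmu$ is irreducible. The $\varphi_\bmu$ with $Y^\bmu$ projective are
exactly the irreducible Brauer characters in the modular Harish-Chandra series
of $(L,\bar\chi)$.
\end{enumerate}
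\end{thm}

\begin{proof}
By modular Harish-Chandra theory, $P_D$ is a summand of
$\R_J^G(P_{D_1}\boxtimes P_{D_2})$, where $J$ is standard, $D_1$ is a cuspidal
simple module for its classical factor, and $D_2$ is a simple module for the
linear factors. If $\pi(P_D)\ne0$, the classical factor is $G_a$ with
$a\le m\le s$. By Lemma \ref{cusp}, Corollary \ref{gl} and Lemma \ref{indres},
we have $\Phi\pi(P_D)\in\add\bigoplus_\bmu M^\bmu$. Hence
$[\bar\rho_\bla:D]=\sum_\bmu\bD_{\bla\bmu}a_{\bmu D}$, and $D$ has multiplicity
$a_{\bmu D}$ in $\varphi_\bmu$. This proves (i).

For (ii) let $J=G_0\times GL_\delta(v)$ and
$V=\R_J^G(X_0\boxtimes\St_{GL_\delta(v)})$, so that
$\Phi(V)\cong M^{(\emptyset,\delta)}$. For any projective $\O G$-lattice $P$,
the lattice $\sR^G_J\pi(P)$ has the form $X_0\boxtimes\pi(P')$. By Corollary
\ref{gl} and Lemma \ref{adj}, both $(V,\pi(P))$ and $(\pi(P),V)$ are saturated.
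In particular $(V,V)$ is saturated, so $Y^\bmu\cong\Phi\pi(P_D)$ for a simple
quotient $D$ of $V$.

Suppose that $Y^\bmu$ is also a summand of $\Phi\pi(P_{D'})$. The inclusion and
the projection both lift, so $\pi(P_D)$ is a summand of $\pi(P_{D'})$, and
$D'\cong D$. Thus $a_{\bmu D}=1$ and all other $a_{\bmu D'}$ vanish, that is,
$\varphi_\bmu$ is the Brauer character of $D$. For $\delta=(1^m)$ we have
$V=\R_L^GX$ and $\Phi(V)=\cH_m$. The simple quotients of $V$ then form the
modular Harish-Chandra series of $(L,\bar\chi)$.
\end{proof}

\begin{rem}\label{sharp}
The lattices $\Phi\pi(P_D)$ in Theorem \ref{rows} can be decomposable. Let
$G=GU_5(q)$, and let $\ell>5$ divide $q+1$. Take $t=1$, so that $m=s=2$ and
$e=1$. By \cite[Theorem B]{DM1}, the indecomposable projective lattice labelled
by the partition $(2,2,1)$ contains the Steinberg character three times. Its
image under $\Phi\pi$ is therefore
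$Y^{((1,1),\emptyset)}\oplus(Y^{((2),\emptyset)})^3$, a sum of four lattices of
rank one. For $e\ge2$ we have not determined which columns of $\bD$, beyond
those given by Theorem \ref{main}, occur in the decomposition matrix of $G$.
\end{rem}

\end{document}
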